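```latex
\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\numberwithin{equation}{section}
\newcommand{\io}{\int_\Omega}
\newcommand{\iq}{\int_0^T\!\!\int_\Omega}
\newcommand{\eps}{\varepsilon}
\newcommand{\Ob}{\overline\Omega}
\newcommand{\X}{\mathcal X}
\newcommand{\Y}{\mathcal Y}

\begin{document}
\title{\large\bf Boundedness and asymptotic behavior of a doubly degenerate
nutrient taxis system in three and higher dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the no-flux problem for the bacterial colony model
\[
\left\{\begin{array}{l}
u_t=\nabla\cdot(uv\nabla u)-\chi\nabla\cdot(u^\alpha v\nabla v)+\ell uv,\\
v_t=\Delta v-uv
\end{array}\right.
\]
in a smoothly bounded, not necessarily convex domain
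$\Omega\subset\mathbb R^n$, with $\chi>0$ and $\ell\ge0$. A self-map argument
yields global bounded continuous weak solutions for data of arbitrary size if
$n\le3$ and $1\le\alpha<2+\frac1{408}$, or if $n$ is arbitrary and
$1\le\alpha<2$. In particular, this settles the large-data problem for the
original model $\alpha=2$ in three dimensions. The solutions are classical when
$u_0>0$. They converge exponentially to a state $(u_\infty,0)$, which is
nonconstant if $u_0$ is nonconstant and the nutrient is scarce.
\end{abstract}

\section{Introduction}
Colonies of \emph{Bacillus subtilis} form branching patterns on nutrient-poor
substrates, where the cells lose their motility. Kawasaki et al.\ \cite{KMMUS}
described this by a diffusivity proportional to both the cell density $u$ and
the nutrient concentration $v$. Leyva, M\'alaga and Plaza \cite{LMP} added
taxis towards the nutrient (see \cite{P} for a derivation). Their model is the
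case $\alpha=2$ of
\begin{equation}\label{P}
\left\{\begin{array}{ll}
u_t=\nabla\cdot(uv\nabla u)-\chi\nabla\cdot(u^\alpha v\nabla v)+\ell uv,
 &x\in\Omega,\ t>0,\\
v_t=\Delta v-uv,&x\in\Omega,\ t>0,\\
(uv\nabla u-\chi u^\alpha v\nabla v)\cdot\nu=\nabla v\cdot\nu=0,
 &x\in\partial\Omega,\ t>0,\\
u(x,0)=u_0(x),\quad v(x,0)=v_0(x),&x\in\Omega.
\end{array}\right.
\end{equation}
The main difficulty is that large values of $u$ deplete $v$, and so switch off
the diffusion which should remove them.

For $\alpha=2$ and $n=1$, Winkler \cite{W21} constructed global solutions and
found that they may approach nonconstant profiles. In planar domains he treated
small signals \cite{W22} and subquadratic sensitivities \cite{W24}, and Zhang
and Li \cite{ZL} obtained boundedness for $\alpha=2$ and large data. In three
dimensions, Li \cite{Li} proved global weak solvability for
$\frac76<\alpha<\frac{13}9$, De-ji, Huang and Wang \cite{DHW} obtained bounded
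and stabilizing solutions for $\frac32<\alpha<\frac{19}{12}$, and Tran and Yang
\cite{TY} extended weak solvability to $0\le\alpha<2$. A three-dimensional
variant with indirect consumption is studied in \cite{HDLW}. Global regularity
for the consumption system with linear diffusion was recently proved in all
dimensions \cite{SWY}, but that system has neither of the two degeneracies. To
our knowledge, even global weak solvability of \eqref{P} with large data has
remained open for $n=3$ and $\alpha=2$.

We solve this problem for all data satisfying
\begin{equation}\label{data}
u_0,v_0\in W^{1,\infty}(\Omega),\qquad u_0\ge0,\quad u_0\not\equiv0,\quad
v_0>0\ \text{ in }\Ob .
\end{equation}
Write $\|\cdot\|_p$ for the norm of $L^p(\Omega)$, and fix any $K\ge1$ with
\begin{equation}\label{K}
\|u_0\|_{W^{1,\infty}(\Omega)}+\|u_0\|_1^{-1}+\|v_0\|_\infty
+\|\nabla\ln v_0\|_\infty\le K.
\end{equation}
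A \emph{global continuous weak solution} is a pair of nonnegative functions
$u,v\in C^0(\Ob\times[0,\infty))$ with
$u^2,v\in L^2_{loc}([0,\infty);W^{1,2}(\Omega))$ such that
$v\in C^{2,1}(\Ob\times(0,\infty))$ solves its part of \eqref{P} classically
and
\begin{equation}\label{weak}
-\int_0^\infty\!\!\io u\phi_t-\io u_0\phi(\cdot,0)
=\int_0^\infty\!\!\io\Big\{\Big(\chi u^\alpha v\nabla v-\frac v2\nabla u^2\Big)
\cdot\nabla\phi+\ell uv\phi\Big\}
\end{equation}
for all $\phi\in C_0^\infty(\Ob\times[0,\infty))$.

\begin{theorem}\label{T}
Let $\Omega\subset\mathbb R^n$ be a bounded domain with smooth boundary,
$\chi>0$ and $\ell\ge0$. Suppose that
\begin{equation}\label{range}
n\le3\ \text{ and }\ 1\le\alpha<2+\tfrac1{408},\qquad\text{or}\qquad
n\ge4\ \text{ and }\ 1\le\alpha<2.
\end{equation}
Then for all data satisfying \eqref{data} and \eqref{K}, problem \eqref{P} has
a global continuous weak solution. There are $u_\infty\in C^0(\Ob)$ and
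positive constants $C,\lambda,\gamma$, the latter depending only on
$\Omega,\alpha,\chi,\ell$ and $K$, such that for all $t\ge0$
\begin{align}
\|u(\cd|_{}\!\!\cdot,t)\|_\infty&\le C,\label{T1}\\
\|v(\cdot,t)\|_{W^{1,\infty}(\Omega)}&\le C\|v_0\|_\infty e^{-\lambda t},
\label{T2}\\
\|u(\cdot,t)-u_\infty\|_\infty
&\le C\big(\|v_0\|_\infty e^{-\lambda t}\big)^\gamma.\label{T3}
\end{align}
If $u_0>0$ in $\Ob$, then the solution is classical and
$u\ge C^{-1}\min u_0$.
\end{theorem}

Multiplying $v_0$ by a small number preserves \eqref{K}. Hence \eqref{T3} at
$t=0$ shows that any initial pattern survives, up to a uniformly small error,
when the nutrient is scarce. The number $\frac1{408}$ is not optimized; it only
shows that $\alpha=2$ is not critical for $n\le3$. The case $\alpha=2$, $n\ge4$
is left open.

The strategy is adapted from the work of Wang and Xu \cite{WX} on a haptotaxis
model for oncolytic virotherapy. They presuppose a bound on a time interval and
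improve it, work with $a=ue^{-v}$, control $\int|\nabla v|^4$ through
$\nabla a$ and the absorption caused by consumption, and deduce exponential
decay from a pointwise lower bound. Their small-data comparison argument is not
available here. We use instead that, for $n\le3$, the absorption term and the
mass bound together control $\int u^2v$ (Lemma \ref{L32}). This closes an
energy estimate, for a functional of the type used in \cite{W24,ZL}, without
smallness. For $n\ge4$ we estimate time increments in the spirit of Alt and
Luckhaus \cite{AL}, to show that regions of high density cannot spread quickly
over fresh nutrient (Lemma \ref{L37}). In both cases the hypothesis $u<U$
improves to $u\le U/2$. Sections 4 and 5 then derive a lower bound for $v$, its
exponential decay, and the convergence of $u$, with the change of time variable
from \cite{W21}.

\section{Preliminaries}
Until the final proof we assume \eqref{data}, \eqref{K}, \eqref{range} and
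$u_0>0$ in $\Ob$. Positive constants $c,C$ may change from line to line. Unless
stated otherwise, they depend only on $\Omega,\alpha,\chi,\ell$ and $K$.

Let $\sigma(s)=s$ for $0<s\le1$ and $\sigma(s)=s^{\alpha-1}$ for $s>1$, and let
$\Psi(s)=\int_1^s d\xi/\sigma(\xi)$. Since $\Psi(0+)=-\infty$, we may define
\begin{equation}\label{a}
a=\Psi^{-1}\big(\Psi(u)-\chi v\big),\qquad
j=\sigma(u)\nabla\Psi(a)=\nabla u-\chi\sigma(u)\nabla v,\qquad z=\nabla\ln v.
\end{equation}
For $\alpha=2$ this means $a=ue^{-\chi v}$ and $j=e^{\chi v}\nabla a$. The
first equation becomes
\begin{equation}\label{F}
u_t=\nabla\cdot F+\ell uv,\qquad F=uv\big(j-\chi\rho(u)\nabla v\big),
\end{equation}
where $\rho(s)=s^{\alpha-1}-\sigma(s)$ satisfies $|\rho|\le1$ and vanishes for
$s\ge1$.

For positive $u$ and $v$ the diffusion matrix of \eqref{P} is smooth and
triangular with positive diagonal. Amann's theory \cite[Sections 14--15]{A} and
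the maximum principle therefore give the following.

\begin{lemma}\label{L21}
There are a maximal $T_{max}\in(0,\infty]$ and a unique positive classical
solution of \eqref{P} in $C^0([0,T_{max});W^{1,s}(\Omega))^2$ for all
$s<\infty$. It is smooth in $\Ob\times(0,T_{max})$, and $v\le K$. If
$T_{max}<\infty$, then $(u,v)$ cannot be both uniformly H\"older continuous on
$\Ob\times[0,T_{max})$ and confined to a compact subset of $(0,\infty)^2$.
\end{lemma}

We use standard facts on the Neumann heat semigroup \cite{D,Lu}. Its kernel at
time $1$ is bounded above and below by positive constants. For $0<t\le1$ the
kernel is at most $Ct^{-n/2}e^{-c|x-y|^2/t}$, and for $\gamma\in(0,1)$
\begin{equation}\label{sg}
\begin{gathered}
\|\nabla e^{t\Delta}\phi\|_\infty\le Ct^{-1/2}\|\phi\|_\infty,\qquad
\|\nabla e^{t\Delta}\phi\|_\infty\le C\|\phi\|_{W^{1,\infty}(\Omega)},\\
\|\Delta e^{t\Delta}\phi\|_\infty
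\le C_\gamma t^{-1+\gamma/2}\|\phi\|_{C^\gamma(\Ob)}.
\end{gathered}
\end{equation}
The next lemma makes lower order terms integrable in time.

\begin{lemma}\label{L22}
Let $g(t)=\io uv+\|\nabla v\|_2^2/\|v\|_2$. Then
\begin{equation}\label{mass}
K^{-1}\le\io u\le C,\qquad \io|\nabla v|^2\le Cg,\qquad
\int_0^{T_{max}}g\le C,
\end{equation}
and for all $\eps\in(0,1)$
\begin{equation}\label{low}
\io v(|z|^2+|z|^4)\le\eps\io v|z|^6+C\eps^{-2}g.
\end{equation}
\end{lemma}
\begin{proof}
We have $\frac d{dt}\io v=-\io uv$, $\frac d{dt}\io u=\ell\io uv$ and
$\frac d{dt}\|v\|_2\le-\|\nabla v\|_2^2/\|v\|_2$. These give \eqref{mass}.

Let $b=\|v\|_2/(4|\Omega|^{1/2})$, $E=\{v<b\}$, and let $\bar v$ be the mean of
$v$. We claim that $b^2|E|\le\|v-\bar v\|_2^2$. This is clear if
$\bar v\ge2b$, and otherwise $\|v-\bar v\|_2\ge2b|\Omega|^{1/2}$. By
Poincar\'e's inequality,
\[
\io v\min\{1,|z|^2\}\le b|E|+b^{-1}\|\nabla v\|_2^2\le Cg.
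\]
Now use $s^2+s^4\le\eps s^6+C\eps^{-2}\min\{1,s^2\}$.
\end{proof}

We also need the weighted gradient functionals familiar from \cite{W24,ZL}.

\begin{lemma}\label{L23}
Let $k\ge4$ and $A_k=\io v|z|^{k-2}|\nabla z|^2$. Then
\begin{gather}
\io v|z|^{k+2}\le(k+\sqrt n)^2A_k,\label{A}\\
\frac d{dt}\io v|z|^k+3A_k+\io uv|z|^k
\le-k\io v|z|^{k-2}z\cdot\nabla u+C_k\io v|z|^k.\label{Z}
\end{gather}
\end{lemma}
\begin{proof}
Since $\nabla v=vz$ and $z\cdot\nu=0$,
\[
\io v|z|^{k+2}=-\io v\,\nabla\cdot(|z|^kz)\le(k+\sqrt n)\io v|z|^k|\nabla z|,
\]
and \eqref{A} follows by the Cauchy--Schwarz inequality. From
$z_t=\Delta z+\nabla|z|^2-\nabla u$ we obtain
\[
(v|z|^k)_t\le\Delta(v|z|^k)-uv|z|^k
-kv|z|^{k-2}\big(|\nabla z|^2+z\cdot\nabla u\big).
\]
On $\partial\Omega$ we have $\partial_\nu|z|^2\le C|z|^2$, because
$\partial_\nu\ln v=0$ \cite[Lemma 4.2]{MS}. By the trace inequality in
$W^{1,1}(\Omega)$ and \eqref{A}, the boundary term arising on integration is at
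most
\[
C_k\io v\big(|z|^k+|z|^{k+1}+|z|^{k-1}|\nabla z|\big)\le A_k+C_k\io v|z|^k.
\qedhere
\]
\end{proof}

\section{A priori estimates for solutions}
For a number $U\ge2K$, to be fixed in Lemma \ref{L38}, put
\[
\mathcal S=\{T\in(0,T_{max}):\ u<U\text{ in }\Ob\times[0,T]\},\qquad
\Lambda=U^{(\alpha-2)_+}.
\]
The set $\mathcal S$ is not empty. We take any $T\in\mathcal S$ and work on
$(0,T)$, where $\sigma(u)\le\Lambda u$. No constant below depends on $U$ or
$T$. Let
\[
d=\max\{n,3\},\qquad q=\frac{4d}3,\qquad G(t)=\io uv(1+|z|^q).
\]
H\"older's inequality and the embedding
$W^{1,1}(\Omega)\subset L^{d/(d-1)}(\Omega)$, applied to $u^sv$, give for all
$r,s>0$
\begin{equation}\label{sob}
\io u^{s+r/d}v\le C\Big(\io u^r\Big)^{1/d}
\io\big(su^{s-1}v|\nabla u|+u^sv(1+|z|)\big).
\end{equation}
We begin with an iteration of Moser--Alikakos type which needs no lower bound
for $v$.

\begin{lemma}\label{L31}
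Suppose that $B\ge1$ satisfies $\int_0^TG\le B$ and
\begin{equation}\label{B}
\io\phi^2v|\nabla v|^2\le\eps\io v|\nabla\phi|^2+\eps^{-3}B^2\io\phi^2v
\end{equation}
for all $t\in(0,T)$, $\phi\in C^1(\Ob)$ and $\eps\in(0,1)$. Put
$\Gamma=\Lambda^{8+4q}B^{3+q}$. Then for all $r\ge1$
\begin{equation}\label{moser}
\sup_{(0,T)}\|u\|_\infty\le C\Gamma^{3/r}\Big(1+\sup_{(0,T)}\|u\|_r\Big).
\end{equation}
\end{lemma}
\begin{proof}
Let $p=4r/3$, $D=\io u^{p-1}v|\nabla u|^2$, $X=\io u^{p+1}v$ and
$M_r=\max\{K^r,\sup_{(0,T)}\io u^r\}$. Testing with $pu^{p-1}$ and using
$p(p-1)\ge p^2/4$, we get
\begin{equation}\label{Lp}
\frac d{dt}\io u^p+\frac{p^2}8D
\le Cp^2\io u^{p+2\alpha-3}v|\nabla v|^2+\ell p\io u^pv.
\end{equation}
Here $u^{p+2\alpha-3}\le1+\Lambda^2u^{p+1}$ and $u^p\le u+u^{p+1}$. By
\eqref{B} with $\phi=u^{(p+1)/2}$ and $\eps=cp^{-2}\Lambda^{-2}$,
\begin{equation}\label{Lp2}
\frac d{dt}\io u^p+\frac{p^2}{16}D\le Cp^8\Lambda^8B^2X+Cp^2g.
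\end{equation}
Since $r/d=p/q$, inequality \eqref{sob} with $s=p+1-p/q$ and H\"older's
inequality show that
\[
X\le CM_r^{1/d}\Big(pD^{\frac12}X^{\frac12-\frac1q}G^{\frac1q}
+X^{1-\frac1q}G^{\frac1q}\Big).
\]
Hence $X\le\eps D+C\eps^{-q/2}p^qM_r^{4/3}G$ for $\eps\in(0,1)$. We insert this
into \eqref{Lp2} with $\eps=cp^{-6}\Lambda^{-8}B^{-2}$ and integrate, obtaining
\[
M_p^{1/p}\le\big(Cp^{8+4q}\Gamma\big)^{1/p}M_r^{1/r}.
\]
Iterate along $p_i=(4/3)^ir$. As $\sum_{i\ge1}1/p_i=3/r$ and
$\sum_{i\ge1}(\ln p_i)/p_i\le C$, this gives \eqref{moser}.
\end{proof}

We first verify the hypotheses of Lemma \ref{L31} for $n\le3$, where $q=4$. The
main point is the following inequality.

\begin{lemma}\label{L32}
Let $n\le3$ and $J=\io v|j|^2$. For all $\eps\in(0,1)$,
\[
\io u^2v\le\eps J+\eps\io uv|z|^4+C\eps^{-3}\Lambda^{12}\io uv.
\]
\end{lemma}
\begin{proof}
Let $X=\io u^2v$ and $Y=\io uv$. We use \eqref{sob} with $r=1$, $s=\frac53$,
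together with \eqref{mass} and $|\nabla u|\le|j|+\chi K\Lambda u|z|$:
\begin{align*}
X&\le C\io u^{2/3}v|j|+C\Lambda\io u^{5/3}v(1+|z|)\\
&\le CJ^{1/2}X^{1/6}Y^{1/3}+C\Lambda X^{2/3}\Big(\io uv(1+|z|^3)\Big)^{1/3}\\
&\le\frac X2+\frac\eps2J+C\eps^{-3/2}Y+C\Lambda^3\io uv(1+|z|^3).
\end{align*}
Finally, $C\Lambda^3|z|^3\le\frac\eps2|z|^4+C\eps^{-3}\Lambda^{12}$.
\end{proof}

\begin{lemma}\label{L33}
If $n\le3$, then $\sup_{(0,T)}\io v|z|^4+\int_0^TG\le C\Lambda^{16}$.
\end{lemma}
\begin{proof}
By \eqref{a}, $z\cdot\nabla u=z\cdot j+\chi\sigma(u)v|z|^2\ge z\cdot j$. Also
$\io v|z|^6\le36A_4$ by \eqref{A}. So for $k=4$ the first term on the right of
\eqref{Z} is at most $4\io v|z|^3|j|\le A_4+144J$. The second is at most
$A_4+Cg$ by \eqref{low}. Therefore
\begin{equation}\label{E1}
\frac d{dt}\io v|z|^4+\frac1{36}\io v|z|^6+\io uv|z|^4\le144J+Cg.
\end{equation}
Let $\Phi(s)=\int_1^s\Psi\ge0$ and $E=\io(\Phi(u)-\chi uv)$. Then
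$E'=\io\Psi(a)u_t-\chi\io uv_t$, and \eqref{a} and \eqref{F} give
\begin{align*}
E'={}&-\io\frac{uv}{\sigma(u)}|j|^2+\chi\io\big(1+\rho(u)v\big)j\cdot\nabla v
+\ell\io\Psi(a)uv\\
&+\chi^2\io\sigma(u)|\nabla v|^2+\chi\io u^2v.
\end{align*}
Since $\Psi(a)\le\Psi(u)\le u$ and $\sigma(u)\le\Lambda u$, it follows that
\begin{equation}\label{E2}
E'+\frac J{2\Lambda}\le C\io u^2v+C\Lambda\io(1+u)v|z|^2.
\end{equation}
Thus $y=290\Lambda E+\io v|z|^4$ satisfies
\[
y'+J+\frac1{36}\io v|z|^6+\io uv|z|^4
\le C\Lambda\io u^2v+C\Lambda^2\io(1+u)v|z|^2+Cg.
\]
On the right we apply Lemma \ref{L32} with $\eps=c/\Lambda$, inequality
\eqref{low} with $\eps=c/\Lambda^2$, and
$C\Lambda^2u|z|^2\le\frac14u|z|^4+C\Lambda^4u$. The result is
\[
y'+\frac12\io uv|z|^4\le C\Lambda^{16}g.
\]
Since $y(0)\le C\Lambda$ and $y\ge\io v|z|^4-C\Lambda$, the claim follows from
\eqref{mass}.
\end{proof}

\begin{lemma}\label{L34}
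If $n\le3$, then $u\le C\Lambda^{408}$ in $\Omega\times(0,T)$.
\end{lemma}
\begin{proof}
For $\phi\in C^1(\Ob)$ let $I=\io\phi^2v|\nabla v|^2=\io\phi^2v^3|z|^2$. By
H\"older's inequality, Lemma \ref{L33} and
$W^{1,2}(\Omega)\subset L^6(\Omega)$,
\begin{align*}
I&\le\Big(\io v|z|^4\Big)^{1/2}\|\phi v^{3/2}\|_6^{3/2}\,
\|\phi v^{1/2}\|_2^{1/2}\\
&\le C\Lambda^8\Big(\io v|\nabla\phi|^2+I+\io\phi^2v\Big)^{3/4}
\Big(\io\phi^2v\Big)^{1/4}.
\end{align*}
By Young's inequality, Lemma \ref{L31} applies with $B=C\Lambda^{16}$, so that
$\Gamma=C\Lambda^{136}$. Take $r=1$ in \eqref{moser}.
\end{proof}

We turn to $n\ge4$, where $\alpha<2$ and $\Lambda=1$. Set
\[
\beta=2-\alpha\in(0,1],\qquad \eta=\frac\beta{14},\qquad
N=3(3+q)\Big(\frac q2+2\Big),\qquad p=\frac{2(N+7)}\eta,
\]
and define a time step and a nutrient threshold by
\[
\tau=U^{-1-\eta},\qquad\delta=U^{-4(p+3)}.
\]
We write $A\lesssim B$ for $A\le CB$. The phrase ``$U$ large'' refers to a
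threshold depending only on $\Omega,\alpha,\chi,\ell,K$. We first record what
the hypothesis $u<U$ alone implies for $v$.

\begin{lemma}\label{L35}
For $U$ large we have $\|\nabla v\|_\infty\lesssim U$ on $(0,T)$, and
\begin{gather}
\iq v|z|^s\le C_sU^{s/2+1}\qquad\text{for every }s\ge0,\label{mom}\\
\iint_{\{v<2\delta\}}v(1+|z|^2)+\iint_{\{|z|^2>U^{1+\eta}\}}v|z|^4
\lesssim U^{-p-1},\label{tail}
\end{gather}
where the sets are taken in $\Omega\times(0,T)$. Moreover, if $I\subset[0,T]$
is an interval of length at most $\tau$ and $\max_Iv(x,\cdot)\ge\delta$, then
\begin{equation}\label{comp}
\max_Iv(x,\cdot)\lesssim\min_Iv(x,\cdot).
\end{equation}
\end{lemma}
\begin{proof}
The gradient bound follows from \eqref{sg} and Duhamel's formula on
$((t-1)_+,t)$. From $\bar v^2\io u\le2\io uv^2+2U\|v-\bar v\|_2^2$ and
Poincar\'e's inequality we get
\[
\io v^2\lesssim U\io(|\nabla v|^2+uv^2)=-\frac U2\frac d{dt}\io v^2.
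\]
Hence $\|v\|_2\lesssim e^{-ct/U}$ and $\iq(v+v^{1/2})\lesssim U$.

For $k\ge4$ we integrate by parts in the term of \eqref{Z} containing
$\nabla u$. By \eqref{A} and Young's inequality, the right side of \eqref{Z} is
then at most
\[
C_kU\io v\big(|z|^k+|z|^{k-2}|\nabla z|\big)\le2A_k+C_kU^{k/2+1}\io v.
\]
Consequently
\begin{equation}\label{crude}
\sup_{[0,T]}\io v|z|^k+\iq v|z|^{k+2}\le C_kU^{k/2+2},
\end{equation}
and \eqref{mom} follows by interpolation. As
$\iint_{\{v<2\delta\}}v\lesssim\delta^{1/2}U$, the Cauchy--Schwarz inequality
and \eqref{mom} bound the first integral in \eqref{tail} by
$C\delta^{1/4}U^2=CU^{-p-1}$. For the second, use Chebyshev's inequality and
\eqref{mom} with a large $s$.

Let $k>n$. Morrey's inequality for $v^{1/k}$ and \eqref{crude} give
\[
v(x,t)\le2^kv(y,t)+C_kU^{k/2+2}|x-y|^{k-n}\qquad\text{for all }x,y\in\Ob.
\]
Average this inequality, and the one with $x$ and $y$ interchanged, in $y$
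against the heat kernel at time $h\le\tau$. By comparison,
$e^{-1}e^{h\Delta}v(t)\le v(t+h)\le e^{h\Delta}v(t)$. Thus for $|t-t'|\le\tau$,
\[
v(x,t)\le C_k\big(v(x,t')+U^{k/2+2}\tau^{(k-n)/2}\big).
\]
The last term equals $U^{2+n/2-\eta(k-n)/2}$, which is at most $\delta^2$ for a
fixed large $k$. For $U$ large we have $C_k\delta\le\frac12$, and \eqref{comp}
follows.
\end{proof}

Next we use $a$ to construct subsolutions. Write
$a(s,y)=\Psi^{-1}(\Psi(s)-\chi y)$ and
$H_m(s,y)=\int_0^sa(\xi,y)^{m-1}d\xi$.

\begin{lemma}\label{L36}
We have $e^{-\chi K}u\le a\le u$ and $|\nabla a|\le|j|$. For $3\le m\le p$,
the function $H=H_m(u,v)$ satisfies $u^m\lesssim H\lesssim u^m$,
$|mH-a^m|\lesssim u^{m-\beta}v$ and
\begin{equation}\label{sub}
\partial_tH+cu^{m-1}v|j|^2\le\nabla\cdot Q+R,
\end{equation}
where $Q\cdot\nu=0$ on $\partial\Omega$ and
\[
|Q|\lesssim u^mv(|j|+|z|),\qquad R=C(u^{m-1}+u^{m-\beta})\,v\,(U+|z|^2).
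\]
\end{lemma}
\begin{proof}
Now $\sigma(s)=\min\{s,s^{1-\beta}\}$, and $0\le\sigma'(s)\le\sigma(s)/s$ for
$s\ne1$. We have $a(s,0)=s$, $\partial_ya=-\chi\sigma(a)$ and
$\partial_sa=\sigma(a)/\sigma(s)$. Hence $e^{-\chi y}s\le a\le s$ and
$s-a\le\chi y\sigma(s)$. Also $\nabla a=(\sigma(a)/\sigma(u))j$, with a factor
in $[e^{-\chi K},1]$. This proves the bounds on $a$ and $H$, and shows that
\[
|H_v|\lesssim u^{m-1}\sigma(u),\qquad|H_{uv}|\lesssim u^{m-2}\sigma(u),\qquad
|H_{vv}|\lesssim u^{m-2}\sigma(u)^2.
\]
The field $Q=a^{m-1}F+H_v\nabla v$ has the stated properties, and
\[
\partial_tH=\nabla\cdot Q-(m-1)a^{m-2}\nabla a\cdot F-\nabla H_v\cdot\nabla v
+(\ell a^{m-1}-H_v)uv.
\]
Using \eqref{F} and $\nabla u=j+\chi\sigma(u)\nabla v$, we bound the terms
after $\nabla\cdot Q$ by
\[
-cu^{m-1}v|j|^2
+Cv\big(u^{m-1}|j||z|+u^{m-\beta}|z|^2+u^m+u^{m+1-\beta}\big).
\]
Young's inequality and $u<U$ give \eqref{sub}.
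\end{proof}

\begin{lemma}\label{L37}
For $U$ large, $\sup_{(0,T)}\io u^p\lesssim U^{(1-\eta)p+7}$.
\end{lemma}
\begin{proof}
Put
\[
\X=U^{(1-\eta)p+7}+\iq u^{p+1}v,\qquad\Y=U^{5\eta-\beta}\X=U^{-9\eta}\X.
\]
\emph{Step 1: energy bounds.} For $\kappa\in[0,3]$ and $s\in\{0,1,2\}$,
\begin{equation}\label{red}
\iq u^{p+1-\kappa}v|z|^{2s}\lesssim U^{s-\kappa+5\eta}\X.
\end{equation}
Indeed, the set $\{u\le U^{1-\eta}\}$ contributes at most $CU^{(1-\eta)p+4}$ by
\eqref{mom}, and the set $\{|z|^2>U^{1+\eta}\}$ at most $C$ by \eqref{tail}.
Elsewhere $u^{-\kappa}|z|^{2s}\le U^{s-\kappa+5\eta}$. Integrating \eqref{sub}
with $m=p-i$ and using \eqref{red}, we find
\begin{equation}\label{en}
\sup_{(0,T)}\io u^{p-i}+\iq u^{p-1-i}v|j|^2\lesssim U^{-i}\Y,\qquad i=0,1.
\end{equation}
From now on let $m=p/2$, $\phi=a^m$ and $\omega=|mH_m(u,v)-\phi|$, and let
$Q,R$ belong to this $m$. Since $14\eta=\beta\le1$, Lemma \ref{L36},
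\eqref{red} and \eqref{en} yield
\begin{equation}\label{en2}
\iq\big(\omega^2+v|\nabla\phi|^2\big)\lesssim U^{-1}\Y,\qquad
\iq\Big(R^2+\frac{|Q|^2}v\Big)\lesssim U\Y.
\end{equation}
Let $\tilde v=(v-\delta)_+$. We claim that
\begin{equation}\label{claim}
\iq u\tilde v\phi^2\lesssim U^{-\eta}\X.
\end{equation}
By \eqref{en}, a set of times of measure at most $2\tau$ contributes at most
$CU\tau\Y\lesssim\Y$. So we may assume that $T>2\tau$ and consider only
$(\tau,T-\tau)$.

\emph{Step 2: increments in time.} For $0<h\le\tau$ put
$\psi_h(t)=(\phi(t+h)-\phi(t))_+$. We show that
\begin{equation}\label{inc}
\int_0^{T-\tau}\!\!\io\tilde v(t+h)\psi_h(t)^2\,dt\lesssim U^{-1}\Y.
\end{equation}
Fix $t$, and let $I=[t,t+\tau]$, $\psi=\psi_h(t)$ and
$\zeta=\min\{1,\tilde v(t+h)/\delta\}$. Test \eqref{sub} on $(t,t+h)$ with the
nonnegative, time-independent function $\zeta\psi$. This gives
\[
\io\zeta\psi^2\lesssim\io\zeta\psi\Big(\omega(t)+\omega(t+h)+\int_IR\Big)
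+\int_I\io\Big(\frac{|Q|^2}{Uv}+Uv|\nabla(\zeta\psi)|^2\Big).
\]
Where $\zeta>0$, the values of $v$ at all times in $I$ are comparable by
\eqref{comp}. Moreover, $|\nabla\zeta|\le2|z|\mathbf 1_{\{v<2\delta\}}$
evaluated at time $t+h$, and $\psi^2\le U^p$. Since $U\tau\le1$, we obtain
\[
\io\zeta\psi^2\lesssim b(t)+b(t+h)+U^{-1}\int_I\io\Big(R^2+\frac{|Q|^2}v\Big),
\]
where $b=\io(\omega^2+v|\nabla\phi|^2+U^pv|z|^2\mathbf 1_{\{v<2\delta\}})$. Now
integrate in $t$ and use \eqref{tail}, \eqref{en2} and
$\tilde v(t+h)\le K\zeta$. This proves \eqref{inc}.

\emph{Step 3: consumption.} We have
$\tilde v_t\le\Delta\tilde v-u\tilde v$ weakly, with zero boundary flux. Test
this on $I$ with the time-independent function $\phi(t)^2$, and use
\[
\phi(t+h)^2\le(1+\eps)\phi(t)^2+2\eps^{-1}\psi_h(t)^2,\qquad\eps=U^{-7\eta}.
\]
With $y=\io\tilde v\phi^2$, the result is
\begin{align*}
\int_I\io u\tilde v\phi^2\le{}&\big(y(t)-y(t+\tau)\big)+\eps y(t)
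+4\int_I\io|\nabla\tilde v(s)|\,\phi(t)|\nabla\phi(t)|\,ds\\
&+\frac2\eps\Big(\io\tilde v(t+\tau)\psi_\tau(t)^2
+U\int_0^\tau\!\!\io\tilde v(t+h)\psi_h(t)^2\,dh\Big).
\end{align*}
Integrate over $t\in(0,T-\tau)$ and divide by $\tau$. The left side then
dominates $\int_\tau^{T-\tau}\io u\tilde v\phi^2$. Call the four resulting
terms on the right $I_1,\dots,I_4$. By \eqref{en}, \eqref{red} and \eqref{inc},
respectively,
\[
I_1\le\sup y\lesssim\Y,\qquad
I_2\lesssim\frac\eps\tau U^{-1+5\eta}\X=U^{-\eta}\X,\qquad
I_4\lesssim\frac{\Y}{\eps\tau U}=U^{-\eta}\X.
\]
In $I_3$ we have $|\nabla\tilde v(s)|\lesssim v(s)^{1/2}v(t)^{1/2}|z(s)|$, and
$v(s)\lesssim v(t)$ wherever $\nabla\tilde v(s)\ne0$, by \eqref{comp}. The
Cauchy--Schwarz inequality, \eqref{tail}, \eqref{red} and \eqref{en2} give
\[
I_3\lesssim\Big(U^{1+\eta}\iq u^pv+1\Big)^{1/2}
\Big(\iq v|\nabla\phi|^2\Big)^{1/2}
\lesssim(U^{6\eta}\X)^{1/2}(U^{-1}\Y)^{1/2}\le U^{-\eta}\X.
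\]
This proves \eqref{claim}.

Finally, $u^{p+1}v\lesssim u\tilde v\phi^2+U^{p+1}v\mathbf 1_{\{v<2\delta\}}$.
So \eqref{claim} and \eqref{tail} show that
$\X\lesssim U^{(1-\eta)p+7}+U^{-\eta}\X$. For $U$ large the last term is
absorbed, and \eqref{en} finishes the proof.
\end{proof}

We can now close the self-map argument.

\begin{lemma}\label{L38}
There is $U$, depending only on $\Omega,\alpha,\chi,\ell,K$, such that $u<U$ in
$\Ob\times[0,T_{max})$.
\end{lemma}
\begin{proof}
Let $T\in\mathcal S$. If $n\le3$, then $u\le CU^{408(\alpha-2)_+}$ on $(0,T)$
by Lemma \ref{L34}, and the exponent is less than $1$. If $n\ge4$, Lemma
\ref{L35} allows us to use Lemma \ref{L31} with $B=CU^{q/2+2}$, so that
$\Gamma^3=CU^N$. Taking $r=p$ and using Lemma \ref{L37}, we get
\[
u\le CU^{1-\eta+(N+7)/p}=CU^{1-\eta/2}.
\]
In either case we fix $U$ so large that $u\le U/2$ in $\Ob\times[0,T]$ for
every $T\in\mathcal S$. By continuity, $\sup\mathcal S=T_{max}$.
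\end{proof}

\section{Global solvability}
From now on $U$ is fixed. Put $V(t)=\|v(\cdot,t)\|_\infty$ and
$\theta(t)=\int_0^tV$. In view of Lemma \ref{L21}, we still need lower bounds
and H\"older estimates.

\begin{lemma}\label{L41}
There is $\lambda=\lambda(\Omega,\alpha,\chi,\ell,K)>0$ such that in
$\Omega\times[0,T_{max})$
\[
v\ge cV(t),\qquad v\ge e^{-Ut}\min v_0,\qquad|\nabla v|\le CV(t),\qquad
V(t)\le C\|v_0\|_\infty e^{-\lambda t}.
\]
\end{lemma}
\begin{proof}
By comparison,
$e^{-U(t-s)}e^{(t-s)\Delta}v(s)\le v(t)\le e^{(t-s)\Delta}v(s)$ for $s\le t$.
This contains the second bound. Now take $s=(t-1)_+$. The first bound follows
from the two-sided kernel estimate if $t\ge1$, and from
$\|\nabla\ln v_0\|_\infty\le K$ if $t<1$. It implies $V\le CV(t)$ on $[s,t]$,
so Duhamel's formula and \eqref{sg} give the third. By \eqref{mass},
\[
\frac d{dt}\io v=-\io uv\le-cV\io u\le-\lambda\io v.
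\]
Since $V$ and $\io v$ are comparable, the last bound follows.
\end{proof}

\begin{lemma}\label{L42}
There is $\gamma=\gamma(\Omega,\alpha,\chi,\ell,K)\in(0,1)$ such that for
$x,y\in\Ob$ and $s,t\in[0,T_{max})$,
\begin{equation}\label{hol}
|u(x,t)-u(y,s)|\le C\big(|x-y|+|\theta(t)-\theta(s)|\big)^\gamma.
\end{equation}
Moreover, $|\Delta v|\le C(1+t^{-1+\gamma/2})$ and $u\ge c\min u_0$.
\end{lemma}
\begin{proof}
In the time variable $\theta$ we have $u_\theta=\nabla\cdot\mathcal A+f$ and
$\mathcal A\cdot\nu=0$, where
\[
\mathcal A=\frac vV\big(u\nabla u-\chi u^\alpha\nabla v\big),\qquad
f=\frac{\ell uv}V.
\]
By Lemmas \ref{L38} and \ref{L41},
\[
\mathcal A\cdot\nabla u\ge cu|\nabla u|^2-C,\qquad
|\mathcal A|\le u|\nabla u|+Cu^{1/2},\qquad|f|\le C.
\]
Bounded solutions of Neumann problems with this structure and with H\"older
continuous initial data are H\"older continuous on the closed cylinder. The
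exponent and the norm are controlled by $\Omega$, the structure constants,
$\sup u$ and the H\"older norm of the data
\cite[Theorem 1.3 and Remark 1.4]{PV}. This is \eqref{hol}.

Hence $\|uv\|_{C^\gamma(\Ob)}\le C$ at all times, and \eqref{sg} with Duhamel's
formula gives the bound on $\Delta v$. Expanding the first equation of
\eqref{P} and using $u^\alpha\le Cu$, we find
\[
u_t\ge uv\Delta u+\big(\nabla(uv)-\chi\alpha u^{\alpha-1}v\nabla v\big)
\cdot\nabla u-\mu(t)u,\qquad\partial_\nu u=0,
\]
with $\mu(t)=CV(t)(1+t^{-1+\gamma/2})$. Since $\int_0^{T_{max}}\mu\le C$,
comparison with a spatially constant subsolution gives $u\ge c\min u_0$.
\end{proof}

\begin{corollary}\label{C41}
We have $T_{max}=\infty$, and $\int_0^\infty\io u^2v|\nabla u|^2\le C$.
\end{corollary}
\begin{proof}
Suppose that $T_{max}<\infty$. By Lemmas \ref{L38}, \ref{L41} and \ref{L42},
$(u,v)$ stays in a compact subset of $(0,\infty)^2$. The function $u$ is
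uniformly H\"older continuous because $\theta'\le K$. So is $v$, because
$|\nabla v|\le C$ and $|v_t|\le C(1+t^{-1+\gamma/2})$. This contradicts Lemma
\ref{L21}. As $u$ is bounded, the right side of \eqref{Lp} with $p=3$ is at
most $Cg$, and \eqref{mass} gives the integral bound.
\end{proof}

\section{Exponential decay of $u-u_\infty$}
The variable $\theta$ ranges over a bounded interval, so \eqref{hol} also
determines the behavior for large times.

\begin{lemma}\label{L51}
For $0\le t\le s$,
\[
\|u(\cdot,t)-u(\cdot,s)\|_\infty
\le C\big(\|v_0\|_\infty e^{-\lambda t}\big)^\gamma.
\]
\end{lemma}
\begin{proof}
By Lemma \ref{L41}, $\theta(s)-\theta(t)\le C\|v_0\|_\infty e^{-\lambda t}$.
Insert this into \eqref{hol}.
\end{proof}

\noindent{\bf Proof of Theorem \ref{T}.}
If $u_0>0$, all assertions follow from Lemmas \ref{L38}, \ref{L41}, \ref{L42}
and \ref{L51} and Corollary \ref{C41}.

In general, let $(u_\eps,v_\eps)$ be the classical solution with data
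$(u_0+\eps,v_0)$, $\eps\in(0,1)$. These data satisfy \eqref{K} with $K+1$ in
place of $K$, so the constants above are independent of $\eps$. By the H\"older
estimates, the Arzel\`a--Ascoli theorem and Schauder estimates for the second
equation, there is a sequence $\eps\to0$ along which
$(u_\eps,v_\eps)\to(u,v)$ locally uniformly in $\Ob\times[0,\infty)$ and
$v_\eps\to v$ in $C^{2,1}_{loc}(\Ob\times(0,\infty))$. The gradients
$\nabla v_\eps$ are uniformly bounded. Since $v_\eps\ge e^{-Ut}\min v_0$,
Corollary \ref{C41} shows that $\nabla u_\eps^2\rightharpoonup\nabla u^2$ in
$L^2_{loc}(\Ob\times[0,\infty))$. Hence we may pass to the limit in
\eqref{weak}, \eqref{T1}, \eqref{T2} and Lemma \ref{L51}. The last of these
shows that $u(\cdot,t)$ has a uniform limit $u_\infty$ as $t\to\infty$, and
that \eqref{T3} holds.\hfill$\Box$

\end{document}
```

Typographical correction: the line labeled `T1` in Theorem 1.1 should read `\|u(\cdot,t)\|_\infty&\le C,\label{T1}\\`.
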